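\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\bx}{\mathbf x}
\newcommand{\bX}{\mathbf X}
\newcommand{\bd}{\mathbf d}
\newcommand{\one}{\mathbf 1}
\newcommand{\sA}{\mathsf A}
\newcommand{\sD}{\mathsf D}
\newcommand{\sH}{\mathsf H}
\newcommand{\sx}{\mathsf x}
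\newcommand{\sg}{\mathsf g}
\newcommand{\sfp}{\mathsf p}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\epsilon}
\newcommand{\free}{\mathrm{free}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Span}{Span}
\renewcommand{\Im}{\operatorname{Im}}

\title{Local geometry on the training data:\\ Effective spectral theory along stochastic gradient descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the limiting spectra of the Hessian and the information matrix of an empirical risk along online stochastic gradient descent (SGD), when these matrices are built from the same samples that the algorithm is trained on. The data follow a Gaussian mixture or multi-index model, and the sample size, dimension and number of steps are proportional. For the full matrices, off-diagonal blocks included, we identify the bulk, every outlier with its multiplicity, and the overlaps of the outlier eigenvectors with the signal and with the past trajectory. The outliers are the zeros of a determinant of fixed size, which is computed from a linear Hamiltonian ODE along the effective dynamics. No invertibility or non-degeneracy is assumed.

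This answers a question of Ben Arous, Gheissari, Huang and Jagannath, who treated single blocks built from independent test data. The two spectra turn out to differ. In $k$-class logistic regression with signal-to-noise ratio $\lambda$, sample ratio $\phi$ and small step size, the outliers split $1+k/(\lambda\phi)$ times faster on the training data. The results follow from a general theorem on convergence of spectral projections to those of a limit operator, which also applies to multi-pass SGD, gradient flow and regularized convex risk minimization.
\end{abstract}

\section{Introduction}
\subsection{Background}
When a model is fit by stochastic gradient descent (SGD), what does the Hessian of its training loss look like at the current iterate? Experiments of Sagun--Bottou--LeCun~\cite{SBL}, Papyan~\cite{Papyan} and many others show a bulk of eigenvalues together with a few outliers that move during training. In the physics literature, the emergence of such outliers is used to predict whether gradient methods succeed; see, e.g., Bonnaire--Biroli--Cammarota~\cite{BBC}.

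At a parameter that is independent of the data, these spectra are well understood. Liao and Mahoney~\cite{LM} treated generalized linear models. Ben Arous--Gheissari--Huang--Jagannath~\cite{BGHJ} treated Gaussian mixtures and losses depending on finitely many projections of the data. They showed that the bulk and outliers of each $d\times d$ block of the Hessian are determined by finitely many summary statistics. Under online SGD these statistics follow an ODE, the effective dynamics~\cite{SS,BGJ}, so the result describes the Hessian of an independent \emph{test} set along training. The case of the \emph{training} set is posed as an open problem in \cite[Remark 1.9]{BGHJ}, where simulations show the two spectra to be close.

Three later works are closest to ours. Krzakala--Mergny--Piccolo~\cite{KMP} allow matrix-valued weights, as needed for the full Hessian, and find the bulk and the top eigenvalue. Their weights depend only on fixed projections of the data, so there is no training. Montanari and Wang~\cite{MW} do use the training data. They find the bulk and the informative lower outliers of scalar-weighted blocks after a fixed number of full-batch gradient steps, by conditioning on the finitely many directions the algorithm has explored. Fan and Wang~\cite{FW} find the limiting law of the predictions on the training set under multi-pass SGD, but do not study spectra. To our knowledge, the outliers of the training Hessian after order $d$ steps of SGD have not been determined.

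\subsection{Our contributions}
We study the matrices
\begin{equation}\label{eq:H}
H(\bx)=\frac1n\sum_{\ell=1}^n Y_\ell Y_\ell^\top\otimes D_\ell,\qquad D_\ell=h(\bx^\top Y_\ell,\omega_\ell),
\end{equation}
acting on $\R^{d\times r}$. Here $Y_\ell\in\R^d$ are the samples, $\omega_\ell$ carries the label, $h$ takes values in the symmetric $r\times r$ matrices, and $\bx\in\R^{d\times\cC}$ is computed from these same samples. Taking $r=1$ gives one block of the Hessian or of the Gradient (information) matrix, and $r=\cC$ gives the whole matrix.
\begin{itemize}
\item \emph{Online SGD.} We give dimension-free formulas for the bulk, the outliers and their eigenvectors at any time of the pass: Theorems~\ref{thm:bulk}--\ref{thm:outliers}.
\item \emph{Training versus test data.} In logistic regression both the bulks and the outliers differ, and we compute the leading discrepancy of the outliers: Corollary~\ref{cor:logistic}.
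\item \emph{General algorithms.} If $\bx$ can be approximated in Euclidean norm by first-order methods, then $H(\bx)$ has an explicit limit operator that governs its outliers: Theorems~\ref{thm:general}--\ref{thm:reduction}. The simplest case contains the outlier theorem of \cite{BGHJ}.
\end{itemize}

The obstacle is that $n$ steps of SGD probe the data in $n$ directions, so conditioning on the trajectory is no longer a low-rank operation. One can approximate SGD by a method with boundedly many steps. This gives the bulk, but it does not control the outliers, because $H(\bx)$ is not continuous in operator norm uniformly in $d$: a small change in $\bx$ may change some of the $D_\ell$ by order one. We get around this with a no-outliers theorem that survives adversarial changes to a small fraction of the weights (Proposition~\ref{prop:robust}). It implies that the outlier eigenvectors are precompact in a fixed Hilbert space, where the eigenvalue equation can be solved directly.

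\subsection{Online SGD and its training data}\label{sec:online}
Throughout, $q,r,\cC$ are fixed, $n,d\to\infty$ with $n/d=\phi\in(0,\infty)$, and $\kappa=\phi^{-1/2}$. The \emph{marks} $\omega_\ell$ are i.i.d.\ copies of a random element $\omega$ of a standard Borel space, and $\xi=\xi(\omega)\in\R^q$ is sub-Gaussian. The samples are
\[
Y_\ell=(\xi(\omega_\ell),Z_\ell)\in\R^q\oplus\R^{N},\qquad N=d-q,
\]
where the $Z_\ell$ are i.i.d.\ $\mathcal N(0,I_N)$ and independent of the marks. Online SGD is the recursion
\begin{equation}\label{eq:SGD}
\bx_\ell=\bx_{\ell-1}-\frac1n\Big(\beta\bx_{\ell-1}+Y_\ell\, g(\bx_{\ell-1}^\top Y_\ell,\omega_\ell)^\top\Big),\qquad 1\le\ell\le n,
\end{equation}
where $\beta\ge0$ and $g$ takes values in $\R^\cC$.

\begin{assumption}\label{ass}
The functions $g,h$ are measurable, and $g(\cdot,\omega)$ and $h(\cdot,\omega)$ are bounded in $C^3_b$ and $C^2_b$ respectively, uniformly in $\omega$. The initialization is deterministic, of the form $\bx_0=(m_0^{(d)},0)$ with $m_0^{(d)}\in\R^{q\times\cC}$ and $|m_0^{(d)}-m_0|=o(1/\log d)$.
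\end{assumption}

To put a Gaussian mixture with covariance $I_d/\lambda$ in this form, multiply the data by $\sqrt\lambda$, divide the parameter by $\sqrt\lambda$, and rotate so that the first $q$ coordinates contain the means and the initialization. (A random initialization is handled by conditioning on it.) The mark consists of the hidden label and those $q$ coordinates. For a loss $L(\bx^\top Y,\omega)$ and step size $c/n$ we have $g=(c/\lambda)\nabla L$. The Hessian has $h=\nabla^2L/\lambda$ and the Gradient matrix has $h=\nabla L\nabla L^\top/\lambda$. Multi-index models, and the first layer of two-layer networks with a fixed second layer, fit in the same way.

\subsubsection{Effective spectral theory}
In our notation the effective dynamics is the solution, started from $(m_0,Q_0=0)$, of
\begin{equation}\label{eq:ODE}
\dot m=-\beta m-\E[\xi g^\top],\qquad \dot Q=-BQ-QB^\top+\kappa^2\Sigma,\qquad B=\beta I+\E\nabla g,\quad\Sigma=\E[gg^\top].
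\end{equation}
Here $g$ and its Jacobian $\nabla g$ are evaluated at $(m^\top\xi+\theta,\omega)$, with $\theta\sim\mathcal N(0,Q)$ independent of $\omega$. By Gaussian interpolation these expectations are Lipschitz in $(m,Q)$. Let $\Phi$ solve $\partial_t\Phi(t,s)=-B_t\Phi(t,s)$ with $\Phi(s,s)=I$. Let $(\theta_t)$ be the centered Gaussian process, independent of $\omega$, with $\E[\theta_t\theta_s^\top]=\Phi(t,s)Q_s$ for $s\le t$.

Fix a time $T\in[0,1]$. The sample with index close to $sn$ is described by
\begin{equation}\label{eq:Ds}
g_s=\one_{s\le T}\,g(m_s^\top\xi+\theta_s,\omega),\qquad D_s=h\big(m_T^\top\xi+\theta_T-\kappa^2\Phi(T,s)g_s,\ \omega\big).
\end{equation}
The term $\kappa^2\Phi(T,s)g_s$ is what remains at time $T$ of the step taken on that sample. It is absent for test data.

\begin{defn}\label{def:bulk}
Let $\rho$ be a compactly supported law on real symmetric $r\times r$ matrices, and let $D\sim\rho$. For $\Im z>0$, let $S=S(z)$ be the unique $r\times r$ matrix with $\Im S\succ0$ that solves
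\begin{equation}\label{eq:Dyson}
S^{-1}+zI=\E\Delta,\qquad \Delta=D(I+\kappa^2SD)^{-1}.
\end{equation}
Let $\nu_\rho$ be the probability measure with Stieltjes transform $\frac1r\tr S$. The \emph{effective bulk} at time $T$ is $\nu_T=\nu_{\rho_T}$, where $\rho_T=\int_0^1\mathrm{Law}(D_s)\,ds$.
\end{defn}

Equation~\eqref{eq:Dyson} is the matrix Marchenko--Pastur equation, as in \cite{AMS,KMP}. By Lemma~\ref{lem:Dyson} it extends to real $z\notin\supp\nu_\rho$, and there $\Delta$ is smooth in $D$ on a neighborhood of $\supp\rho$.

For real $z\notin\supp\nu_T$, put $\Delta_s=D_s(I+\kappa^2SD_s)^{-1}$. We regard $g_s$ and $\Delta_s$ as functions of $(\theta_s,\theta_T)\in\R^{2\cC}$, with partial derivatives $\partial_1,\dots,\partial_{2\cC}$. For $a\in\R^{q\times r}$ and $X,P,\bar X\in\R^{r\times\cC}$, let $\bX_1,\dots,\bX_{2\cC}$ be the columns of $(X,\bar X)$, and let $\varrho=a^\top\xi+\kappa^2SPg_s$. Define the quadratic form $\cJ_s(a,X,P,\bar X)$ by
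\begin{equation}\label{eq:J}
\begin{aligned}
2\cJ_s={}&\E[\varrho^\top\Delta_s\varrho]+2\sum_i\bX_i^\top\E[\partial_i(\Delta_s\varrho)]+\sum_{i,j}\bX_i^\top\E[\partial_i\partial_j\Delta_s]\bX_j\\
&-\one_{s\le T}\tr\big(2P^\top XB_s^\top+\kappa^2P^\top SP\Sigma_s\big).
\end{aligned}
\end{equation}
For $s>T$ it does not depend on $X$ or $P$.

\begin{defn}\label{def:outliers}
The \emph{effective eigenvector equations} at $z\in\R\setminus\supp\nu_T$ consist of the linear Hamiltonian system
\begin{equation}\label{eq:Ham}
\dot X_s=\nabla_P\cJ_s,\qquad\dot P_s=-\nabla_X\cJ_s\qquad(0\le s\le T),\qquad X_0=0,
\end{equation}
and the boundary conditions
\begin{equation}\label{eq:BC}
X_T-\bar X=0,\qquad P_T-\int_0^1\nabla_{\bar X}\cJ_s\,ds=0,\qquad za-\int_0^1\nabla_a\cJ_s\,ds=0.
\end{equation}
All gradients are evaluated at $(a,X_s,P_s,\bar X)$. Once \eqref{eq:Ham} is solved, the left sides of \eqref{eq:BC} are a linear function of $(a,\bar X,P_0)$, given by a square matrix $\mathcal M_T(z)$ of size $r(q+2\cC)$. The \emph{effective outliers} $\mathcal Z_T$ are the roots of $\det\mathcal M_T(z)=0$, counted with multiplicity $\dim\ker\mathcal M_T(z)$.
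\end{defn}

\begin{thm}[Bulk]\label{thm:bulk}
Under Assumption~\ref{ass}, for every $T\in[0,1]$ the empirical spectral measure of $H(\bx_{\lfloor Tn\rfloor})$ converges weakly to $\nu_T$ in probability.
\end{thm}

\begin{thm}[Outliers]\label{thm:outliers}
Suppose that Assumption~\ref{ass} holds and $T\in[0,1]$. Then $\mathcal Z_T$ is locally finite in $\R\setminus\supp\nu_T$. If $\mathcal I\subset\R\setminus\supp\nu_T$ is a compact interval whose endpoints are not in $\mathcal Z_T$, then with probability $1-o(1)$,
\[
\big|\operatorname{spec}H(\bx_{\lfloor Tn\rfloor})\cap\mathcal I\big|=|\mathcal Z_T\cap\mathcal I|,
\]
both sides being counted with multiplicity.

Moreover, let $v\in\R^{d\times r}$ be a unit eigenvector whose eigenvalue tends to $z\in\mathcal Z_T$. Then there is a solution of \eqref{eq:Ham}--\eqref{eq:BC}, depending on $v$, with
\begin{equation}\label{eq:norm}
|a|^2-2\int_0^1\partial_z\cJ_s\,ds=1,
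\end{equation}
such that, in probability, the first $q$ rows of $v$ equal $a+o(1)$, and $v^\top\bx_{\lfloor tn\rfloor}=a^\top m_t+X_t+o(1)$ for each $t\le T$.
\end{thm}

Thus the outliers on the training data depend on the whole path $(m_s,Q_s)_{s\le T}$, whereas on test data they depend only on its endpoint.

\subsubsection{Training versus test data in logistic regression}
Consider the main example of \cite{BGHJ}. There are $k\ge3$ equally likely classes with orthonormal means and covariance $I_d/\lambda$. The loss is the cross-entropy, the step size is $c/n$, and we take $\bx_0=0$ and $\beta=0$. If $\lambda>k/\sqrt\phi$, then at initialization the $(\alpha,\alpha)$-block of the Hessian has an outlier $z_*$ of multiplicity $k$, which on test data splits as training starts \cite[Corollary 1.5 and Theorem 1.7]{BGHJ}. Let $\bd=e_\alpha-\one/k\in\R^k$ and
\[
\mathbf M=\diag(\bd)+\lambda^{-1}(\one\bd^\top+\bd\one^\top).
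\]

\begin{cor}\label{cor:logistic}
\emph{(a)} For the full Hessian, every $c>0$ and all sufficiently small $T>0$, the effective bulk has strictly smaller mean on training data than on test data.

\emph{(b)} Suppose that $\lambda>k/\sqrt\phi$ and $\lambda\phi>\frac{k(k-2)^2}{4(k-1)}$, and fix $T\in[0,1]$. As $c\to0$, the $(\alpha,\alpha)$-block has exactly $k$ effective outliers near $z_*$ on either data set, and
\[
z_i^{\rm test}=z_*+cT\,v_i+O(c^2),\qquad z_i^{\rm train}=z_*+\Big(1+\frac{k}{\lambda\phi}\Big)cT\,v_i+O(c^2).
\]
Here $v_1,\dots,v_k$ are the eigenvalues of $\mathbf M$ times a positive constant depending on $k,\lambda,\phi$.
\end{cor}

The second condition in (b) keeps $z_*$ outside the bulk once the weights become random. The factor $1+k/(\lambda\phi)$ is close to one when $\lambda\phi$ is large, which is consistent with the simulations of \cite{BGHJ}.

\subsection{Effective spectral theory for general first-order methods}\label{sec:general}
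The theorems above come from a result in which the algorithm plays almost no role. Let $\Omega$ be the probability space generated by $\omega$ and an independent sequence $\gamma_1,\gamma_2,\dots$ of i.i.d.\ standard Gaussians. Choose an orthonormal basis $(\mathsf e_j)_{j\ge1}$ of $L^2(\Omega)$ such that $\mathsf e_j$ depends only on $(\omega,\gamma_1,\dots,\gamma_{j-1})$. (List the products of a basis of $L^2(\omega)$ with Hermite polynomials, and at step $j$ take the first admissible one not yet used.) Define the isometry $\Gamma$ of $L^2(\Omega)$ by $\Gamma\mathsf e_j=\gamma_j$. The variables $\Gamma f$ are jointly Gaussian and independent of $\omega$. The limit of the data matrix $A=n^{-1/2}[Y_1\cdots Y_n]^\top$ will be
\begin{equation}\label{eq:A}
\sA:\R^q\oplus L^2(\Omega)\to L^2(\Omega),\qquad\sA(a,f)=a^\top\xi+\Gamma f+\kappa f.
\end{equation}
These operators act coordinatewise on vector-valued arguments. Formula~\eqref{eq:A} is a way of writing state evolution~\cite{Bolthausen,BM}, similar to the operator notation of Yang and Littwin~\cite{YL}. What is new is that it also captures the outliers.

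\begin{defn}\label{def:reachable}
A \emph{finite-step method} starts from $\bx^0=(m^0,0)$ and performs a fixed number of steps
\[
\bx^{k+1}=\sum_{j\le k}\bx^jM_{kj}+\frac1n\sum_\ell Y_\ell\,\psi_k(\bx^{0\top}Y_\ell,\dots,\bx^{k\top}Y_\ell,\omega_\ell)^\top.
\]
Here the matrices $m^0,M_{kj}$ and the functions $\psi_k$ do not depend on $d$, and $\psi_k$ is bounded and Lipschitz, uniformly in $\omega$. Its \emph{limit} is given by $\sx^0=(m^0,0)$ and
\[
\sx^{k+1}=\sum_{j\le k}\sx^jM_{kj}+\sA^*\psi_k(\sA\sx^0,\dots,\sA\sx^k,\omega).
\]
A sequence of random parameters $\bx$ is \emph{reachable} if, for each $\eps>0$, it is within $\eps$ of the output of some finite-step method with probability at least $1-\eps$ for all large $d$.
\end{defn}

The limits of these approximations converge as $\eps\to0$ (Section~\ref{sec:coupling}) to an element $\sx$, which we call the limit of $\bx$. Set
\[
\sD=h(\sA\sx,\omega),\qquad\rho=\mathrm{Law}(\sD),\qquad\sH=\sA^*\sD\sA.
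\]
Let $\cD\supseteq\supp\rho$ be a compact set of symmetric matrices such that
\begin{equation}\label{eq:support}
\max_{\ell\le n}\dist(D_\ell,\cD)\to0\quad\text{in probability}.
\end{equation}
The closure of the range of $h$ is always such a set. Define the open set
\[
U=\{z\in\R\setminus\supp\nu_\rho:\ I+\kappa^2S(z)D\text{ is invertible for all }D\in\cD\}.
\]

\begin{thm}\label{thm:general}
Let $\bx$ be reachable, and let $h$ be measurable, bounded, and Lipschitz in its first argument uniformly in $\omega$.
\begin{enumerate}
\item[(a)] The empirical spectral measure of $H(\bx)$ converges weakly to $\nu_\rho$ in probability.
\item[(b)] The spectrum of $\sH$ in $U$ consists of isolated eigenvalues of finite multiplicity. There are random isometric embeddings $\R^d\to\R^q\oplus L^2(\Omega)$, equal to the identity on $\R^q$, under which every reachable sequence converges to its limit and
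\[
\|\one_{\mathcal I}(H(\bx))-\one_{\mathcal I}(\sH)\|\to0
\]
in probability, for each compact interval $\mathcal I\subset U$ whose endpoints are not eigenvalues of $\sH$.
\item[(c)] If $\cD=\supp\rho$, then $U=\R\setminus\supp\nu_\rho$.
\end{enumerate}
\end{thm}

To compute the eigenvalues of $\sH$, only the directions that the algorithm uses are needed.

\begin{thm}\label{thm:reduction}
Let $F\subset L^2(\Omega)$ be a closed subspace such that $\sD$ and all elements of $F$ are measurable with respect to $\cG=\sigma(\omega,\Gamma F)$. For $z\in\R\setminus\supp\nu_\rho$, let $\Delta=\sD(I+\kappa^2S\sD)^{-1}$, and define on $\R^{q\times r}\oplus F^r\oplus F^r$ the quadratic form
\[
\cQ_z(a,f,b)=z|a|^2+z\|f\|^2+\big\langle f-\tfrac b\kappa,\,S^{-1}(f-\tfrac b\kappa)\big\rangle-\big\langle a^\top\xi+\Gamma f+b,\ \Delta(a^\top\xi+\Gamma f+b)\big\rangle.
\]
Then $\ker(\sH-z)$ is linearly isomorphic to the space of critical points of $\cQ_z$. The eigenvector corresponding to $(a,f,b)$ has the form $(a,f+f^\perp)$ with $f^\perp\perp F^r$, and its squared norm is $\partial_z\cQ_z(a,f,b)$.
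\end{thm}

\subsection{Further applications}
\subsubsection{Test data}
If the parameter is independent of the samples, its directions can be included in $\xi$, so that $D_\ell=h(\omega_\ell)$. We may then take $\cD=\supp\rho$ and $F=\{0\}$. For every bounded measurable $h$, the outliers are the points where $z-\E[\xi\xi^\top\otimes\Delta]$ is singular. For $r=1$ this is \cite[Theorem 1.11]{BGHJ} without its hypothesis that the weights have no atom at zero. In particular ReLU weights, which are excluded in \cite[Remark 1.14]{BGHJ}, are covered. For $r>1$ it extends the outlier equation of \cite{KMP} from the top eigenvalue to all outliers, on both sides of the bulk and in its gaps.

\subsubsection{Other training algorithms}
\begin{cor}\label{cor:other}
Let $g,h$ be bounded and Lipschitz, uniformly in $\omega$, and let $\bx_0=(m_0^{(d)},0)$ with $m_0^{(d)}\to m_0$. Each of the following is reachable, after adding independent randomness to the marks in case (a), so that Theorem~\ref{thm:general} applies to it.
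\begin{enumerate}
\item[(a)] Multi-pass SGD, that is, \eqref{eq:SGD} with samples drawn uniformly with replacement, after $\lfloor Tn\rfloor$ steps, for any $T<\infty$.
\item[(b)] The flow $\dot\bx=-\beta\bx-\frac1n\sum_\ell Y_\ell\, g(\bx^\top Y_\ell,\omega_\ell)^\top$ at any fixed time.
\item[(c)] The minimizer of $\frac1n\sum_\ell L(\bx^\top Y_\ell,\omega_\ell)+\frac\beta2\|\bx\|^2$, if $L$ is convex, $\nabla L=g$ and $\beta>0$.
\end{enumerate}
For a finite-step method, such as gradient descent, Theorem~\ref{thm:reduction} applies with $F$ finite-dimensional.
\end{cor}

\begin{rem}
Corollary~\ref{cor:other} is less complete than Theorem~\ref{thm:outliers} in two ways. It describes the outliers in $U$, and for these algorithms we do not prove that one can always take $\cD=\supp\rho$. Also, in cases (a)--(c) we do not reduce the eigenvalue problem for $\sH$ to a finite determinant.
\end{rem}

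\section{Spectral theory for data-dependent weights}
This section proves Theorems~\ref{thm:general}--\ref{thm:reduction}. We write $K$ for constants that do not depend on $d$. Let $W=n^{-1/2}[Z_1\cdots Z_n]^\top\in\R^{n\times N}$, and identify $W$ and $A$ with their tensor products with $I_r$. With $D=\diag(D_\ell)$ we then have $H(\bx)=A^\top DA$. With probability $1-o(1)$, the norms of $W$ and $A$ are at most $K$.

\subsection{Linearization and deterministic equivalent}\label{sec:free}
In this subsection the weights $D_\ell$ are deterministic and bounded. As in \cite{KMP}, we compare a linearization with its free model. Let
\[
\mathbf L(z)=\begin{pmatrix}-z&W^\top&0\\W&0&-I\\0&-I&D\end{pmatrix}.
\]
This matrix is invertible exactly when $G=(W^\top DW-z)^{-1}$ exists. The blocks of $\mathbf L^{-1}$ are then polynomials in $G,W,W^\top,D$, and the first and last diagonal blocks are $G$ and $WGW^\top$.

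Write $\mathbf L=A_0+\sum_i\zeta_iA_i$ with i.i.d.\ standard Gaussians $\zeta_i$. Replacing the $\zeta_i$ by a free semicircular family defines $\mathbf L_\free$ and $W_\free$. Let $\E_\free$ denote the entrywise trace. We have $\sigma_0^2:=\|\sum A_i^2\|=O(1)$, and the covariance matrix of the entries of $\mathbf L$ has norm $v_0^2=O(1/n)$. We use three facts, stated for self-adjoint $A_0$ and a matrix $\mathbf z$ with $\Im\mathbf z\succ0$.
\begin{enumerate}
\item[(F1)] With probability at least $1-e^{-t^2}$, every eigenvalue of $\mathbf L$ is within $K(\sqrt{v_0\sigma_0}(\log n)^{3/4}+v_0t)$ of the spectrum of $\mathbf L_\free$ \cite[Theorem 2.1]{BBvH}.
\item[(F2)] $\|\E(\mathbf L-\mathbf z)^{-1}-\E_\free(\mathbf L_\free-\mathbf z)^{-1}\|\le v_0^2\sigma_0^2\|(\Im\mathbf z)^{-5}\|$ \cite[Theorem 2.8]{BBvH}.
\item[(F3)] $M=\E_\free(\mathbf L_\free-\mathbf z)^{-1}$ satisfies $(A_0-\mathbf z-\sum A_iMA_i)M=I$ \cite{HT}.
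\end{enumerate}

Let $z$ be a point of the closed upper half-plane at distance at least $\eps_0$ from the spectrum of $W_\free^\top DW_\free$, and let $M=\E_\free\mathbf L_\free(z)^{-1}$. The law of $W_\free$ is invariant under right multiplication by $O(N)$. Hence $M_{11}=I_N\otimes S_n(z)$ for some $r\times r$ matrix $S_n$, and the other blocks in the first row and column of $M$ vanish. Put $\sigma=(N/n)S_n$. Then
\[
\sum A_iMA_i=\diag\Big(I_N\otimes\frac1n\sum_\ell(M_{22})_{\ell\ell},\ I_n\otimes\sigma,\ 0\Big).
\]
Applying (F3) to $\mathbf L_\free(z)-i\eta$ and letting $\eta\downarrow0$ gives
\[
M_{22}=-\diag\big(D_\ell(I+\sigma D_\ell)^{-1}\big),\qquad M_{33}=\diag\big(\sigma(I+D_\ell\sigma)^{-1}\big).
\]
It also shows that $S_n$ solves \eqref{eq:Dyson}, with $\kappa^2=N/n$ and $\rho$ the empirical law of the $D_\ell$. By the spectral theorem, $S_n$ is the Stieltjes transform of a positive semidefinite matrix-valued measure of mass $I$. Since the trace is faithful, the support of this measure is the spectrum of $W_\free^\top DW_\free$, which is bounded.

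For a suitable $K=K(\eps_0)$, the event $\Xi=\{\|\mathbf L^{-1}\|\le K,\ \|W\|\le K\}$ has probability $1-o(1)$. This follows from (F1) for real $z$, and is immediate if $\Im z\ge\eps_0$. For each $\delta>0$ there is $c=c(\delta,\eps_0)>0$ such that, for large $n$ and every unit vector $u$,
\begin{equation}\label{eq:conc}
\mathbb P\big(\Xi,\ |\langle u,(\mathbf L^{-1}-M)u\rangle|>\delta\big)\le4e^{-cn}.
\end{equation}
Indeed, subtracting $i\eta$ from $\mathbf L$ and $\mathbf L_\free$ changes the quantity by $O(\eta)$ on $\Xi$. The function $\langle u,(\mathbf L-i\eta)^{-1}u\rangle$ is $O(\eta^{-2}n^{-1/2})$-Lipschitz in $(\zeta_i)$, so \eqref{eq:conc} follows from Gaussian concentration and (F2). All these bounds are uniform in the weights.

\subsection{The self-consistent equation}
\begin{lem}\label{lem:Dyson}
\emph{(a)} For $\Im z>0$, equation \eqref{eq:Dyson} has a unique solution with $\Im S\succ0$. It is symmetric, and it is the Stieltjes transform of a compactly supported positive semidefinite measure of mass $I$. It is continuous in $(\rho,\kappa)$ when $\rho$ is carried by a fixed compact set.

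\emph{(b)} Let $z\in\R\setminus\supp\nu_\rho$. Then $I+\kappa^2S(z)D$ is invertible for all $D\in\supp\rho$, the matrix $S(z)$ is invertible, and \eqref{eq:Dyson} holds. The map $\cT(V)=\kappa^2\E[S\Delta V\Delta S]$ has spectral radius less than one, and $S'=S^2+\cT(S')$.

\emph{(c)} Let $z\in U$. There is $\eps_0>0$ with the following property. If $\tilde\rho$ is carried by $\cD$ and $d_{\rm BL}(\tilde\rho,\rho)+|\tilde\kappa-\kappa|\le\eps_0$, then the corresponding $\wt S,\tilde\nu$ satisfy $\dist(z,\supp\tilde\nu)\ge\eps_0$, and $\|(I+\tilde\kappa^2\wt S(z)D)^{-1}\|\le1/\eps_0$ whenever $\dist(D,\cD)\le\eps_0$.
\end{lem}

\begin{proof}
(a) If $\Im S\succ0$ and $v=-\kappa^2SDv$, then $\langle Dv,SDv\rangle$ is real, so $Dv=0$ and $v=0$. Thus $\Delta$ is defined and continuous on $\{\Im S\succ0\}$. Section~\ref{sec:free} gives a solution for empirical laws. Weak limits of the matrix-valued measures give one in general.

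If $S_1,S_2$ solve \eqref{eq:Dyson} at $z_1,z_2$, then
\begin{equation}\label{eq:diff}
S_1-S_2=(z_1-z_2)S_1S_2+\kappa^2\E[S_1\Delta_1(S_1-S_2)\Delta_2S_2].
\end{equation}
Taking the pairs $(S,S^*)$ and $(S^*,S)$ gives
\begin{equation}\label{eq:Im}
\kappa^2\E[S\Delta\,\Im S\,(S\Delta)^*]\prec\Im S,\qquad\kappa^2\E[(\Delta S)^*\,\Im S\,\Delta S]\prec\Im S.
\end{equation}
Now let $z_1=z_2$ and $V=(\Im S_1)^{-1/2}(S_1-S_2)(\Im S_2)^{-1/2}$. By \eqref{eq:diff}--\eqref{eq:Im}, $V=\E[C_1VC_2]$ with $\E C_1C_1^*\prec I$ and $\E C_2^*C_2\prec I$. Cauchy--Schwarz gives $V=0$. Symmetry follows from uniqueness, and continuity from uniqueness and tightness.

(b) For $z'$ in the upper half-plane near $z$, the matrix $\Im S(z')$ is comparable to $(\Im z')I$. Since $\kappa^2S\Delta=I-(I+\kappa^2SD)^{-1}$, the bound \eqref{eq:Im} gives
\begin{equation}\label{eq:L2}
\E\|(I+\kappa^2S(z')D)^{-1}\|^2\le K.
\end{equation}
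Suppose that $\det(I+\kappa^2S(z)D_0)=0$ for some $D_0\in\supp\rho$. These determinants are analytic near $z$ and have no zeros off the real axis. By Hurwitz's theorem, each $D$ close to $D_0$ gives a real zero $z(D)$ close to $z$. Then $\|(I+\kappa^2S(z')D)^{-1}\|\ge c/|z'-z(D)|$. Such $D$ have positive probability, so the integral of the left side of \eqref{eq:L2} along a short segment at height $\eta$ above $z$ is at least $c/\eta$. This is a contradiction as $\eta\downarrow0$.

Hence $S(\E\Delta-z)=I$ holds at $z$ by continuity. By \eqref{eq:diff}, $S'=S^2+\cT(S')$. The map $\cT$ preserves positivity, $S'\succ0$, and $\cT(S')\prec S'$. Its spectral radius is therefore less than one.

(c) The map $\mathfrak z(S)=\E\Delta-S^{-1}$ is holomorphic near $S(z)$. Its derivative there is $V\mapsto S^{-1}(V-\cT V)S^{-1}$, which is invertible by (b). Since $z\in U$, the corresponding maps $\tilde{\mathfrak z}$ converge to $\mathfrak z$ uniformly on a fixed neighborhood as $(\tilde\rho,\tilde\kappa)\to(\rho,\kappa)$. So on a fixed disc around $z$, the equation $\tilde{\mathfrak z}(\widehat S)=z'I$ has a locally unique holomorphic solution $\widehat S(z')$, which converges uniformly to $S(z')$. By local uniqueness $\widehat S$ is Hermitian on the real axis. Its derivative is close to $S'(z)\succ0$ if the disc is small, so $\Im\widehat S\succ0$ on the upper half-disc. By (a), $\widehat S=\wt S$. Stieltjes inversion gives the first claim, and compactness of $\cD$ gives the second.
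\end{proof}

Part (b) proves Theorem~\ref{thm:general}(c).

\subsection{A robust no-outliers theorem}
In the next statement the weights $\wt D$ may depend on $W$ in any way.

\begin{prop}\label{prop:robust}
For each $z\in U$ there are $\eps,c_0>0$ such that the following holds. Let $D_1,\dots,D_n\in\cD$ be deterministic, with empirical law within $\eps$ of $\rho$ in $d_{\rm BL}$. Then with probability $1-o(1)$, uniformly in $D$,
\[
\|(W^\top\wt DW-z)v\|\ge c_0\|v\|
\]
for all $v$ and all symmetric weights with $\max_\ell\dist(\wt D_\ell,\cD)\le\eps$ and $\frac1n\sum_\ell\|\wt D_\ell-D_\ell\|\le\eps$.
\end{prop}

\begin{proof}
Take $\eps\le\eps_0/2$, with $\eps_0$ from Lemma~\ref{lem:Dyson}(c). Then Section~\ref{sec:free} applies at $z$, with constants that do not depend on $\eps$. On $\Xi$, write
\[
WGW^\top=\Lambda+R,\qquad\Lambda=M_{33},\qquad\|R\|\le K.
\]
We first bound the small principal submatrices of $R$, by the union bound familiar from the restricted isometry property~\cite{BDDW}. Fix $\delta>0$. For each $\mathcal S\subset[n]$ with $|\mathcal S|\le\sqrt\eps\, n$, take a $\frac14$-net of the unit vectors supported on the blocks in $\mathcal S$, of size at most $9^{r|\mathcal S|}$. These nets have $e^{o_\eps(1)n}$ points in total. By \eqref{eq:conc}, if $\eps$ is small in terms of $\delta$, then with probability $1-o(1)$,
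\begin{equation}\label{eq:sparse}
\|R_{\mathcal S\mathcal S}\|\le2\delta\qquad\text{whenever }|\mathcal S|\le\sqrt\eps\, n.
\end{equation}

Now let $E=\wt D-D$. The matrix $I+E\Lambda$ is block diagonal, with blocks $(I+\wt D_\ell\sigma)(I+D_\ell\sigma)^{-1}$. By Lemma~\ref{lem:Dyson}(c), its inverse has norm at most $K$. So $\wt E=(I+E\Lambda)^{-1}E$ is block diagonal with $\|\wt E_\ell\|\le K\|E_\ell\|$. The set $\mathcal S=\{\ell:\|E_\ell\|>\sqrt\eps\}$ has at most $\sqrt\eps\, n$ elements. Splitting $\wt E$ along $\mathcal S$ and using \eqref{eq:sparse},
\[
\|(\wt ER)^2\|\le K\|\wt ER\wt E\|\le K(\delta+\sqrt\eps)\le\tfrac12,
\]
provided we choose first $\delta$ and then $\eps$ small. Hence $I+EWGW^\top=(I+E\Lambda)(I+\wt ER)$ has a bounded inverse. The claim follows from
\[
(W^\top\wt DW-z)^{-1}=G-GW^\top(I+EWGW^\top)^{-1}EWG.\qedhere
\]
\end{proof}

\subsection{Coupling with the limit model}\label{sec:coupling}
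We use Gaussian conditioning, as in \cite{Bolthausen,BM}, to build orthonormal vectors $o_j\in\R^n$ and $e_j\in\R^N$, and variables $\gamma_{j\ell}$. Call $\psi\in L^2(\Omega)$ a \emph{cylinder function} if it depends on $\omega$ and finitely many $\gamma_j$. For such $\psi$ put
\[
\psi^{(n)}=n^{-1/2}\big(\psi(\omega_\ell,\gamma_{1\ell},\gamma_{2\ell},\dots)\big)_{\ell\le n}.
\]
Let $\Pi_j$ and $\Pi_j'$ be the projections onto $\Span(e_1,\dots,e_j)^\perp$ and $\Span(o_1,\dots,o_j)^\perp$. Step $j\le\frac12\min(n,N)$ of the construction is as follows.
\begin{enumerate}
\item Let $o_j$ be the normalization of $\Pi'_{j-1}\mathsf e_j^{(n)}$. If this vector vanishes, take any unit vector in the range of $\Pi'_{j-1}$ that is determined by the previous steps.
\item Define $\chi_j>0$ and the unit vector $e_j$ by $\Pi_{j-1}W^\top o_j=\chi_je_j$.
\item With fresh standard Gaussians $\zeta_{ij}$, set $(\gamma_{j\ell})_{\ell\le n}=\sqrt n\,\Pi_j'We_j+\sum_{i\le j}\zeta_{ij}o_i$.
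\end{enumerate}
Let $\cF_j$ be generated by the marks and by the quantities in the first $j$ steps. Each step reveals one row, and then one column, of the part of $W$ not yet seen. By induction, conditionally on $\cF_j$ the matrix $\Pi_j'W\Pi_j$ has the law of $\Pi_j'\widehat W\Pi_j$, where $\widehat W$ is an independent copy of $W$. It also follows that $\chi_j\to\kappa$, and that $(\gamma_{j\ell})_\ell$ is standard Gaussian and independent of $\cF_{j-1}$. So the vectors $(\omega_\ell,\gamma_{1\ell},\dots,\gamma_{j\ell})$ are i.i.d.\ copies of $(\omega,\gamma_1,\dots,\gamma_j)$. By construction,
\begin{equation}\label{eq:tri}
W^\top o_j\in\Span(e_1,\dots,e_j),\qquad We_j=\chi_jo_j+\Pi_j'We_j.
\end{equation}

Complete $(o_j)$ and $(e_j)$ to orthonormal bases. Embed $\R^n$ and $\R^N$ in $L^2(\Omega)$ by $o_j\mapsto\mathsf e_j$ and $e_j\mapsto\mathsf e_j$, and extend matrices by zero. The limits in the next lemma are in probability.

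\begin{lem}\label{lem:coupling}
\emph{(a)} $A\to\sA$ and $A^\top\to\sA^*$ strongly.

\emph{(b)} Let $\psi(u,\omega)$ be bounded and Lipschitz in $u$, uniformly in $\omega$. If $n^{-1/2}(u_\ell)_\ell\to u$ in norm, then $n^{-1/2}(\psi(u_\ell,\omega_\ell))_\ell\to\psi(u,\omega)$ in norm. If $\psi$ is matrix-valued, then $\diag(\psi(u_\ell,\omega_\ell))$ converges strongly to multiplication by $\psi(u,\omega)$.
\end{lem}

\begin{proof}
By the law of large numbers, $\langle\psi_1^{(n)},\psi_2^{(n)}\rangle\to\E[\psi_1\psi_2]$ for cylinder functions. Hence $\|o_j-\mathsf e_j^{(n)}\|\to0$. Therefore $\psi^{(n)}\to\psi$ in norm for every cylinder function, since its coordinates and its norm converge. By \eqref{eq:tri}, $We_j\to\kappa\mathsf e_j+\gamma_j=(\kappa+\Gamma)\mathsf e_j$. Also,
\[
W^\top o_j=\sum_{i\le j}\langle We_i,o_j\rangle e_i\to(\kappa+\Gamma^*)\mathsf e_j,
\]
because $\E[\gamma_i\mathsf e_j]=0$ for $i>j$. Together with $\xi^{(n)}\to\xi$ and $\|A\|\le K$, this proves (a). For (b), approximate $u$ in $L^2$ by a cylinder function and use the Lipschitz bound. For the strong convergence it suffices to test against bounded cylinder functions, and the same approximation applies.
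\end{proof}

By induction on the steps, the output of a finite-step method converges to its limit. Suppose that two such methods approximate $\bx$ to accuracies $\eps$ and $\eps'$, with $\eps+\eps'<1$. Their limits are deterministic, so they are within $\eps+\eps'$ of each other. Thus every reachable $\bx$ has a limit $\sx$, and $\bx\to\sx$ in probability. By Lemma~\ref{lem:coupling}, $D\to\sD$ and $H(\bx)\to\sH$ strongly in probability.

\subsection{Proof of Theorem~\ref{thm:general}}
Write $H=H(\bx)$. Given $\eps>0$, choose $p$ and a $\cD$-valued function $\sD^p$ of $(\omega,\gamma_1,\dots,\gamma_p)$ with $\E\|\sD-\sD^p\|<\eps/2$. Let $D^p_\ell$ be its i.i.d.\ copies. They are $\cF_p$-measurable. With probability $1-o(1)$, their empirical law is within $\eps$ of $\rho$, and by Lemma~\ref{lem:coupling}, $\frac1n\sum_\ell\|D_\ell-D_\ell^p\|\le\eps$. Let $\widehat W$ be a copy of $W$ independent of everything else, and put
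\[
\wt W=\Pi_p'W\Pi_p+\widehat W-\Pi_p'\widehat W\Pi_p.
\]
Then $\wt W$ has the law of $W$ and is independent of $\cF_p$.

\medskip\noindent\textbf{The bulk.}
Apply \eqref{eq:conc} to coordinate vectors, conditionally on $\cF_p$. By Lemma~\ref{lem:Dyson}(a), the spectral measure of $\wt W^\top D^p\wt W$ converges to $\nu_{\mathrm{Law}(\sD^p)}$. After padding with zeros, this matrix differs from $A^\top D^pA$ by a matrix of bounded rank. In turn, $A^\top D^pA-H$ has trace norm at most $K\eps n$, so by Lidskii's inequality the two spectral measures are within $K\eps$ in $d_{\rm BL}$. Letting $\eps\to0$ proves (a).

\medskip\noindent\textbf{An estimate up to finite rank.}
Fix $z\in U$, and take $\eps,c_0$ from Proposition~\ref{prop:robust}. Let $\pi$ be the projection onto $\R^q\oplus\Span(e_1,\dots,e_p)$, and let $\pi'=I-\Pi'_p$. Under the embedding, these are fixed finite-rank projections. We claim that with probability $1-o(1)$,
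\begin{equation}\label{eq:Fredholm}
\tfrac{c_0}2\|v\|\le\|(H-z)v\|+K\|\pi v\|+K\|\pi'DAv\|\qquad\text{for all }v.
\end{equation}
Let $v$ be a unit vector minimizing the right side, chosen measurably. It is independent of $\widehat W$. Put $v'=(I-\pi)v$. By \eqref{eq:tri}, $\Pi_p'W\Pi_p=W\Pi_p$. Therefore
\begin{align*}
\wt Wv'&=Av'+\pi'\widehat Wv',\\
\wt W^\top DAv'&=(I-\pi)Hv'+\widehat W^\top\pi'DAv'+(I-\Pi_p)\widehat W^\top\Pi_p'DAv'.
\end{align*}
The last term of each line is $o(1)$. Indeed, conditionally on everything except $\widehat W$, it is a Gaussian vector in bounded dimension with variance $O(1/n)$. Hence
\[
(\wt W^\top D\wt W-z)v'=(I-\pi)(H-z)v'+\widehat W^\top\pi'DAv'+o(1).
\]
Apply Proposition~\ref{prop:robust} to $\wt W$ conditionally on $\cF_p$, with $D^p$ as the deterministic weights and the true weights $D$ as the perturbed ones. This is allowed by \eqref{eq:support}. It shows that the left side has norm at least $c_0\|v'\|$, and \eqref{eq:Fredholm} follows.

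\medskip\noindent\textbf{Compactness of eigenvectors.}
The bound \eqref{eq:Fredholm} persists, with a smaller constant, on a neighborhood of $z$. So it holds uniformly over $z\in\mathcal I$ once finitely many finite-rank terms are included. Every subsequence has a further subsequence along which, almost surely, this bound and $\|A\|\le K$ hold eventually, and $A,A^\top,D$ converge strongly. It suffices to argue deterministically along such a subsequence.

Passing to the limit in \eqref{eq:Fredholm} gives the same bound for $\sH$. By Weyl's criterion, $\sH$ has no essential spectrum in $U$.

Let $v_n$ be unit eigenvectors of $H$ with eigenvalues $z_n\in\mathcal I$. Along a subsequence, $z_n\to z$ and $v_n\to v$ weakly, and then $\sH v=zv$. Let $\hat v_n$ be the projection of $v$ onto $\R^{d\times r}$. The vectors $v_n-\hat v_n$ tend weakly to zero, and $(H-z)(v_n-\hat v_n)\to0$. The finite-rank terms in \eqref{eq:Fredholm} also tend to zero on these vectors, because $(DA)^\top$ converges strongly. Hence $v_n\to v$ in norm. Orthonormal families of eigenvectors therefore have orthonormal limit points, and so
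\[
\operatorname{rank}\one_{\mathcal I}(H)\le\operatorname{rank}\one_{\mathcal I}(\sH)\quad\text{eventually}.
\]
Conversely, each eigenvector of $\sH$ with eigenvalue in the interior of $\mathcal I$ is an approximate eigenvector of $H$. So $\|(I-\one_{\mathcal I}(H))\one_{\mathcal I}(\sH)\|\to0$. The two ranks are thus eventually equal, and the projections converge in norm. This proves (b). \qed

\subsection{Proof of Theorem~\ref{thm:reduction}}
Let $\sfp=\Delta(a^\top\xi+\Gamma f+b)$, and let $\pr_F$ be the projection onto $F$. By \eqref{eq:Dyson}, the critical points of $\cQ_z$ are the solutions of
\begin{align}
\E[\xi\sfp^\top]&=za,\label{eq:E1}\\
b&=\kappa f+\kappa^2S\pr_F\sfp,\label{eq:E2}\\
\pr_F\Gamma^*\sfp&=(\E\Delta)f-\kappa^{-1}S^{-1}b.\label{eq:E3}
\end{align}

First consider these equations with $F$ replaced by $L^2(\Omega)$. Given \eqref{eq:E2}, the definition of $\sfp$ is equivalent to $\sfp=\sD\sA(a,f)$, and \eqref{eq:E3} is equivalent to $(\Gamma^*+\kappa)\sfp=zf$. So the system says exactly that $\sH(a,f)=z(a,f)$, with $b$ determined by \eqref{eq:E2}.

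Now write the unknowns of that system as $f+f^\perp$ and $b+b^\perp$, according to $L^2(\Omega)=F\oplus F^\perp$. The Gaussian family $\Gamma F^\perp$ is independent of $\cG$. For $f'\in(F^\perp)^r$ put $\cK f'=-\kappa S\Delta\Gamma f'$. Then
\[
\E[\cK f'\mid\cG]=0,\qquad\E[(\cK f')(\cK f')^\top]=\cT(\E[f'f'^\top]).
\]
So $\cK$ maps $(F^\perp)^r$ to itself, and $I-\cK$ is invertible there by Lemma~\ref{lem:Dyson}(b). Test \eqref{eq:E3} against $f'\in(F^\perp)^r$. Since $\langle\Gamma f',\Delta\Gamma f^\perp\rangle=\langle f',(\E\Delta)f^\perp\rangle$, what remains is
\[
\langle(I-\cK)f',S^{-1}b^\perp\rangle=0.
\]
The $F^\perp$ component of \eqref{eq:E3} is therefore equivalent to $b^\perp=0$.

From now on, $\sfp=\Delta(a^\top\xi+\Gamma f+b)$ is formed from the components in $F$ only. It is $\cG$-measurable. The omitted term $\Delta\Gamma f^\perp$ is orthogonal to $L^2(\cG)$, so it does not affect \eqref{eq:E1} or the $F$ components of \eqref{eq:E2}--\eqref{eq:E3}. The $F^\perp$ component of \eqref{eq:E2} reads
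\begin{equation}\label{eq:fperp}
f^\perp=-\kappa S\sfp^\perp+\cK f^\perp,\qquad\sfp^\perp=\sfp-\pr_F\sfp,
\end{equation}
and this determines $f^\perp$ uniquely. This proves the isomorphism.

It remains to compute the norm. Let $V=\E[f^\perp f^{\perp\top}]$ and $V_0=\E[\sfp^\perp\sfp^{\perp\top}]$. The two terms on the right of \eqref{eq:fperp} are uncorrelated, so $V-\cT(V)=\kappa^2SV_0S$. Multiply by $S^{-1}S'S^{-1}$, take the trace, and use $S'-\cT(S')=S^2$. This gives $\|f^\perp\|^2=\tr V=\kappa^2\tr(S'V_0)$. On the other hand, $\partial_z\Delta=-\kappa^2\Delta S'\Delta$, and \eqref{eq:E2} gives $S^{-1}(f-b/\kappa)=-\kappa\pr_F\sfp$. Hence
\[
\partial_z\cQ_z=|a|^2+\|f\|^2-\kappa^2\langle\pr_F\sfp,S'\pr_F\sfp\rangle+\kappa^2\langle\sfp,S'\sfp\rangle=|a|^2+\|f\|^2+\|f^\perp\|^2,
\]
as claimed. \qed

\section{Detailed analysis of online SGD}
We show that online SGD is reachable, identify its limit, verify \eqref{eq:support} with $\cD=\supp\rho_T$, and solve \eqref{eq:E1}--\eqref{eq:E3}.

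\subsection{Reachability}\label{sec:reach}
Add to each mark an independent time stamp $\tau_\ell$, uniform on $[0,1]$, and process the samples in increasing order of their stamps. The reordered samples are i.i.d.\ and independent of the set of stamps, and \eqref{eq:H} is invariant under reordering. So this does not change the joint law of the trajectory and the matrices.

We freeze the gradients on short time intervals, as in \cite{FW}. Fix a mesh $\delta$ with $1/\delta\in\mathbb N$, let $I_k=(k\delta,(k+1)\delta]$, and consider the finite-step method
\begin{equation}\label{eq:block}
\bx^0=(m_0,0),\qquad\bx^{k+1}=(1-\beta\delta)\bx^k-\frac1n\sum_\ell\one_{\tau_\ell\in I_k}\,Y_\ell\, g(\bx^{k\top}Y_\ell,\omega_\ell)^\top.
\end{equation}
Let $n_k$ be the number of stamps in $[0,k\delta]$. Condition on the set of stamps; we may assume $n_k/n\to k\delta$. Let $\Psi_j(\bx)=\beta\bx+Yg(\bx^\top Y,\omega)^\top$, where $(Y,\omega)$ is the $j$th sample processed. For unit vectors $v$ we have
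\begin{equation}\label{eq:moments}
\E\langle Y,v\rangle^2\le K,\qquad\E\big[|Y|^2(1+\langle Y,v\rangle^2)\big]\le Kn.
\end{equation}
Since $g$ is bounded and Lipschitz, it follows that
\begin{gather*}
\|\E\Psi_j(\bx)-\E\Psi_j(\bx')\|^2+\tfrac1n\E\|\Psi_j(\bx)-\Psi_j(\bx')\|^2\le K\|\bx-\bx'\|^2,\\
\|\E\Psi_j(0)\|^2+\tfrac1n\E\|\Psi_j(0)\|^2\le K.
\end{gather*}
Define $\bar\bx_0=\bx^0$ and $\bar\bx_j=\bar\bx_{j-1}-\frac1n\Psi_j(\bar\bx_{n_k})$ for $n_k<j\le n_{k+1}$. The increments within a block are conditionally i.i.d. So $1+\E\|\bar\bx_{n_k}\|^2$ grows by a factor of at most $1+K\delta$ per block, and $\E\|\bar\bx_j-\bar\bx_{n_k}\|^2\le K\delta$ within block $k$. Expanding the square,
\[
\E\|\bx_j-\bar\bx_j\|^2\le(1+K/n)\,\E\|\bx_{j-1}-\bar\bx_{j-1}\|^2+K\delta/n.
\]
Consequently, with $K$ independent of $\delta$,
\begin{equation}\label{eq:approx}
\E\|\bx_j-\bar\bx_{n_k}\|^2\le K\delta+o(1)\qquad\text{whenever }|j/n-k\delta|\le2\delta.
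\end{equation}
The vectors $\bar\bx_{n_k}$ satisfy \eqref{eq:block} with $\beta\delta$ replaced by $\beta\delta+o(1)$. Each of the finitely many steps is Lipschitz, so $\bar\bx_{n_k}-\bx^k\to0$ in probability. Thus $\bx_{\lfloor tn\rfloor}$ is reachable for each $t\in[0,1]$.

\subsection{The limit trajectory and proof of Theorem~\ref{thm:bulk}}
Let $\sx_t=(m_t,w_t)$ be the limit of $\bx_{\lfloor tn\rfloor}$, and let $\theta_t=\Gamma w_t$. We will see that $m$ and $\theta$ agree with those of Section~\ref{sec:online}. Write $\tau$ for the stamp of the limiting mark, and $\E_s=\E[\,\cdot\mid\tau=s]$.

Let $\sx^k$ be the limits of \eqref{eq:block}. By \eqref{eq:approx}, $\|\sx_t-\sx^k\|^2\le K\delta$ when $|t-k\delta|\le\delta$. So $\sx_t$ is H\"older continuous, and the Gaussian process $\theta$ has a continuous version, which is independent of $(\omega,\tau)$. Conditioning on $\tau$, we find that as $\delta\to0$,
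\[
\sum_k\one_{\tau\in I_k}\,g(\sA\sx^k,\omega)\to\sg:=g(m_\tau^\top\xi+\theta_\tau,\omega)\quad\text{in }L^2,
\]
provided that the second component $w^k$ of $\sx^k$ vanishes on $\{\tau>k\delta\}$. This proviso holds by induction. If it holds for $k$, then the $k$th summand is a function of $(\omega,\tau,\Gamma w^k)$. So $\Gamma^*$ maps it into the span of the coordinates of $w^k$, and $w^{k+1}$ vanishes on $\{\tau>(k+1)\delta\}$.

Summing the recursion for $\sx^k$ and letting $\delta\to0$ gives
\[
\sx_t=\sx_0-\beta\int_0^t\sx_s\,ds-\sA^*(\one_{\tau\le t}\,\sg).
\]
By Gaussian integration by parts, $\Gamma^*(\one_{\tau\le t}\sg)=\int_0^t\E_s[\nabla g]\,w_s\,ds$. With $B_s=\beta I+\E_s\nabla g$ we obtain $w_t=-\int_0^tB_sw_s\,ds-\kappa\one_{\tau\le t}\,\sg$, whose unique solution is
\begin{equation}\label{eq:w}
w_t=-\kappa\,\one_{\tau\le t}\,\Phi(t,\tau)\,\sg.
\end{equation}
It follows that $\E[\theta_t\theta_s^\top]=\E[w_tw_s^\top]=\Phi(t,s)Q_s$ for $s\le t$, where
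\begin{equation}\label{eq:Q}
Q_t=\kappa^2\int_0^t\Phi(t,s)\Sigma_s\Phi(t,s)^\top ds,\qquad\Sigma_s=\E_s[\sg\sg^\top].
\end{equation}
Hence $(m,Q)$ is the solution of \eqref{eq:ODE}. Finally $\sA\sx_T=m_T^\top\xi+\theta_T+\kappa w_T$, so in the notation of \eqref{eq:Ds} we have $\sD=D_\tau$, which has law $\rho_T$. Theorem~\ref{thm:bulk} now follows from Theorem~\ref{thm:general}(a). \qed

\subsection{The weights stay near the limiting support}
The next lemma is what allows $Q_T$ to be singular.

\begin{lem}\label{lem:support}
At $\bx=\bx_{\lfloor Tn\rfloor}$, condition \eqref{eq:support} holds with $\cD=\supp\rho_T$.
\end{lem}

\begin{proof}
Let $\mathcal R$ be the range of $Q_T$. We first show that for almost every $\omega$,
\begin{equation}\label{eq:full}
h(m_T^\top\xi+u,\omega)\in\supp\rho_T\qquad\text{for all }u\in\mathcal R.
\end{equation}
Both $\theta_T$ and $w_T$ lie in $\mathcal R$ almost surely, so this is clear if $\mathcal R=\{0\}$. Otherwise, note that the covariance of $\theta_T$ given $\theta_s$ is $Q_T-\Phi(T,s)Q_s\Phi(T,s)^\top$, which has range $\mathcal R$ for small $s$. For almost every such $s$, conditionally on $(\omega,\theta_s)$, the argument of $h$ in \eqref{eq:Ds} has support $m_T^\top\xi+\mathcal R$. Continuity of $h$ gives \eqref{eq:full}.

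Index the samples in the order processed, and write $\bx_j=(\hat m_j,\hat w_j)$, $\hat Q_j=\hat w_j^\top\hat w_j$, $\hat g_j=g(\bx_{j-1}^\top Y_j,\omega_j)$ and $J=\lfloor Tn\rfloor$. While $(\hat m_j,\hat Q_j)$ stays bounded, its increments have conditional variance $O(n^{-2})$. By Gaussian integration by parts, their conditional mean is $1/n$ times the vector field in \eqref{eq:ODE}, up to $O(n^{-3/2})$. By the inequalities of Doob and Gr\"onwall, there are numbers $\eps_n=o(1/\log n)$, with $\eps_n\ge n^{-1/3}$, such that with probability $1-o(1)$,
\[
|\hat m_j-m_{j/n}|+|\hat Q_j-Q_{j/n}|\le\eps_n\qquad\text{for all }j\le n.
\]
We stop all processes at the first time this fails. Since $\max_\ell|\xi(\omega_\ell)|=O(\sqrt{\log n})$, by \eqref{eq:full} it suffices to prove that
\[
\max_\ell|v^\top\hat w_J^\top Z_\ell|\to0\qquad\text{for each }v\perp\mathcal R.
\]

Let $v_j=\Phi(T,j/n)^\top v$. By \eqref{eq:Q} and continuity of $\Sigma$, we have $Q_{j/n}v_j=\Sigma_{j/n}v_j=0$ for all $j\le J$. Given the past, $\hat g_j$ has the law of $g(\hat m_{j-1}^\top\xi+\hat Q_{j-1}^{1/2}\zeta,\omega)$ with $\zeta$ standard Gaussian. The same expression at $(m_{j/n},Q_{j/n})$ is almost surely orthogonal to $v_j$. Since the matrix square root is $\frac12$-H\"older, $v_j^\top\hat g_j$ has conditional sub-Gaussian norm $O(\sqrt{\eps_n})$.

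Fix $\ell$ and put $y_j=\hat w_j^\top Z_\ell$. The bounds below hold with probability $1-o(1/n)$. For $j<\ell$, the vector $y_j$ is conditionally $\mathcal N(0,\hat Q_j)$. Also $y_\ell=(1-\beta/n)y_{\ell-1}-|Z_\ell|^2\hat g_\ell/n$ and $|Z_\ell|^2\le Kn$. So at $j=\min(\ell,J)$,
\begin{equation}\label{eq:y}
|y_j|\le K\sqrt{\log n},\qquad|v_j^\top y_j|\le K\sqrt{\eps_n\log n}.
\end{equation}
For $\ell<j\le J$, Gaussian integration by parts in $Z_j$ gives
\[
y_j=\big(I-\tfrac1nB_{j/n}+O(\eps_n/n)\big)y_{j-1}+\mu_j,
\]
where $\mu_j$ is $-\frac1n\langle Z_j,Z_\ell\rangle\hat g_j$ minus its conditional mean. The conditional sub-Gaussian norm of $\mu_j$ is $O(n^{-1/2})$, and the conditional sub-exponential norm of $v_j^\top\mu_j$ is $O(\sqrt{\eps_n/n})$. By Bernstein's inequality for martingales, the partial sums of $\mu_j$ are $O(\sqrt{\log n})$, and those of $v_j^\top\mu_j$ are $O(\sqrt{\eps_n\log n})$. Gr\"onwall's inequality extends the first bound in \eqref{eq:y} to all $\ell\le j\le J$. Since $v_j^\top(I-\frac1nB_{j/n})=v_{j-1}^\top+O(n^{-2})$, summing the increments of $v_j^\top y_j$ extends the second. As $v_J=v+O(1/n)$, a union bound over $\ell$ completes the proof.
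\end{proof}

\subsection{Proof of Theorem~\ref{thm:outliers}}
By Lemma~\ref{lem:support}, Theorem~\ref{thm:general}(b) applies on all of $\R\setminus\supp\nu_T$. Let $F$ be the space of square-integrable variables of the form $\vartheta(\tau)^\top g_\tau$, with $\vartheta:[0,1]\to\R^\cC$ measurable. It is closed, being isometric to the space of $L^2$ functions on $[0,T]$ whose value at $s$ lies in the range of $\Sigma_s$. By \eqref{eq:w}, it contains the coordinates of $w_t$ for $t\le T$. So Theorem~\ref{thm:reduction} applies with this $F$, and $\Delta=\Delta_\tau$. It remains to match the solutions of \eqref{eq:E1}--\eqref{eq:E3} with those of \eqref{eq:Ham}--\eqref{eq:BC}.

\medskip\noindent\textbf{Three identities.}
For $f\in F^r$ and $t\le T$, let $X_t(f)=\E[fw_t^\top]=\E[(\Gamma f)\theta_t^\top]$. Let $\bX_i$ be the columns of $(X_s(f),X_T(f))$. By \eqref{eq:w},
\begin{equation}\label{eq:forward}
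\dot X_s+X_sB_s^\top=-\kappa\,\E_s[fg_s^\top],\qquad X_0=0,
\end{equation}
and the right side determines $f$. Dually, for matrices $\Upsilon_s,\bar\Upsilon\in\R^{r\times\cC}$ with $\Upsilon$ integrable,
\begin{equation}\label{eq:backward}
\int_0^T\Upsilon_sw_s\,ds+\bar\Upsilon w_T=-\kappa P_\tau g_\tau,\qquad\text{where }\dot P=PB-\Upsilon,\quad P_T=\bar\Upsilon.
\end{equation}
Finally, Gaussian integration by parts gives, for matrix-valued functions $M$ of $(\theta_s,\theta_T,\omega)$,
\begin{equation}\label{eq:IBP}
\E_s[M\,\Gamma f]=\sum_i\E[\partial_iM]\,\bX_i.
\end{equation}

\medskip\noindent\textbf{A Volterra operator.}
Define $\cV:F^r\to F^r$ by
\[
\E_s[(\cV f)g_s^\top]=\E[\Delta_sX_s(f)\nabla g_s^\top].
\]
To see that $\cV$ is well defined even if $\Sigma_s$ is singular, apply \eqref{eq:IBP} to $f\one_{\tau\le s}$, with $M=(v^\top g_s)\Delta_s$ and $v\in\R^\cC$. The terms in which the derivative falls on $g_s$ add up to $\E[\Delta_sX_s(f)\nabla g_s^\top]v$. Every other term is at most $K\|f\one_{\tau\le s}\|(v^\top\Sigma_sv)^{1/2}$. So $\cV f$ exists, and
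\[
\E_s|\cV f|^2\le K\int_0^s\E_t|f|^2\,dt.
\]
Iterating this bound shows that $S\cV$ and $\cV S$ have spectral radius zero. Hence $I+\kappa S\cV$ and $I+\kappa S\cV^*$ are invertible. Directly from the definition, for bounded $\Theta:[0,T]\to\R^{r\times\cC}$,
\begin{equation}\label{eq:adjoint}
\cV^*(\Theta_\tau g_\tau)=\int_0^T\E[\Delta_s\Theta_s\nabla g_s]\,w_s\,ds.
\end{equation}

\medskip\noindent\textbf{The equations.}
Let $\varrho=a^\top\xi+b$. Let $(\Upsilon_s,\bar\Upsilon_s)$ be the $r\times2\cC$ matrix whose $i$th column is
\[
\E_s[(\partial_i\Delta_s)\varrho]+\sum_j\E[\partial_i\partial_j\Delta_s]\bX_j.
\]
By \eqref{eq:IBP}, equations \eqref{eq:E2} and \eqref{eq:E3} are respectively equivalent to
\begin{align}
(I+\kappa S\cV)f&=\kappa^{-1}b-\kappa S\pr_F\Big[\Delta_\tau\varrho+\sum_i(\partial_i\Delta_\tau)\bX_i\Big],\label{eq:E2'}\\
(I+\kappa S\cV^*)b&=-\kappa S\Big[\int_0^T\Upsilon_sw_s\,ds+\int_0^1\bar\Upsilon_sw_T\,ds\Big].\label{eq:E3'}
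\end{align}
For \eqref{eq:E3'}, we test \eqref{eq:E3} against $f'\in F^r$ and integrate by parts in $\Gamma f'$ and $\Gamma f$. The pairing of $\Gamma f'$ with $\Gamma f$ cancels the term $(\E\Delta)f$, and the derivative of $b$ produces $\cV^*b$. This is immediate for $b=\Theta_\tau g_\tau$ with $\Theta$ bounded, and it extends to all $b\in F^r$ by continuity.

Given $(a,f,b)$, define $P$ by the linear ODE
\begin{equation}\label{eq:P}
\dot P_s=P_sB_s-\Upsilon_s-\kappa^2\E[\Delta_sSP_s\nabla g_s],\qquad P_T=\int_0^1\bar\Upsilon_s\,ds.
\end{equation}
By \eqref{eq:backward} and \eqref{eq:adjoint}, the operator $I+\kappa S\cV^*$ maps $\kappa^2SP_\tau g_\tau$ to the right side of \eqref{eq:E3'}. So \eqref{eq:E3'} holds if and only if
\begin{equation}\label{eq:b}
b=\kappa^2SP_\tau g_\tau.
\end{equation}
Under \eqref{eq:b}, $\varrho$ is as in \eqref{eq:J}, and \eqref{eq:P} reads $\dot P=-\nabla_X\cJ$ with $P_T=\int_0^1\nabla_{\bar X}\cJ_s\,ds$. Applying $-\kappa\E_s[\,\cdot\ g_s^\top]$ to \eqref{eq:E2'} and using \eqref{eq:forward} gives the equivalent equation
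\begin{equation}\label{eq:X}
\dot X+XB^\top-\kappa^2S\,\E[\Delta_sX\nabla g_s^\top]=-\kappa^2SP\Sigma+\kappa^2S\,\E\Big[\Big(\Delta_s\varrho+\sum_i(\partial_i\Delta_s)\bX_i\Big)g_s^\top\Big],
\end{equation}
which is $\dot X=\nabla_P\cJ$. By \eqref{eq:IBP}, equation \eqref{eq:E1} is the last condition in \eqref{eq:BC}. Thus each critical point of $\cQ_z$ gives a solution of \eqref{eq:Ham}--\eqref{eq:BC}.

Conversely, take a solution $(a,X,P)$ of \eqref{eq:Ham}--\eqref{eq:BC}. Define $b$ by \eqref{eq:b}, and define $f$ by \eqref{eq:E2'}, using the given $X$ on its right side. Then $X(f)$ and $X$ solve \eqref{eq:X} with the same right side and the same initial value. So $X(f)=X$, and $(a,f,b)$ is a critical point. The two constructions are inverse to each other. Therefore
\[
\dim\ker(\sH-z)=\dim\ker\mathcal M_T(z),
\]
and the eigenvalue count follows from Theorem~\ref{thm:general}(b).

\medskip\noindent\textbf{Eigenvectors.}
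For fixed $(a,f,P)$ and every real $z\notin\supp\nu_T$, equations \eqref{eq:Dyson}, \eqref{eq:forward} and \eqref{eq:IBP} give
\[
\cQ_z\big(a,f,\kappa^2S(z)P_\tau g_\tau\big)=z|a|^2+2\int_0^T\tr(P_s^\top\dot X_s)\,ds-2\int_0^1\cJ_s\,ds.
\]
Differentiate in $z$ at a critical point, where the dependence through $b$ does not contribute. By Theorem~\ref{thm:reduction}, the squared norm of the eigenvector is the left side of \eqref{eq:norm}. By Theorem~\ref{thm:general}(b), $v$ is within $o(1)$ of a unit eigenvector $(a,f+f^\perp)$ of $\sH$. Since $\bx_{\lfloor tn\rfloor}\to(m_t,w_t)$ and $f^\perp$ is orthogonal to $F^r$, we get $v^\top\bx_{\lfloor tn\rfloor}=a^\top m_t+X_t+o(1)$. \qed

\subsection{Proof of Corollary~\ref{cor:logistic}}
Let $y$ be the label, let $e_1,\dots,e_k$ now denote the standard basis of $\R^k$, and let $\varphi$ be the softmax function. After rescaling, $q=\cC=k$, $\xi=\sqrt\lambda\,e_y+\mathcal N(0,I_k)$ and $g=(c/\lambda)(\varphi(u)-e_y)$. Write $g^0$ for $g$ at $u=0$. On test data the limiting weight is $h(m_T^\top\xi+\theta_T)$.

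(a) Expanding \eqref{eq:Dyson} at $z=\infty$ shows that $\nu_\rho$ has mean $\frac1r\E\tr D$. So the training mean minus the test mean is
\[
\frac Tk\Big(\E\tr h(-\kappa^2g^0)-\tr h(0)\Big)+o(T).
\]
The function $\lambda\tr h=1-|\varphi|^2$ is maximal only where $\varphi$ is uniform, and $\varphi(-\kappa^2g^0)$ is not uniform. The bracket is therefore negative.

(b) Now $r=1$ and $h=\varphi_\alpha(1-\varphi_\alpha)/\lambda$, with values in $\cD=[0,\frac1{4\lambda}]$. At $c=0$ the weight is the constant $h(0)=\frac{k-1}{k^2\lambda}$. Write $\Delta^0$ for the corresponding value of $\Delta$. The outlier equation is then
\[
\mu(z):=z-(1+\lambda/k)\Delta^0(z)=0,
\]
and $\mu'\ge1$. At its root $z_*$, equation \eqref{eq:Dyson} gives $S\Delta^0=-k/\lambda$, that is, $\kappa^2Sh(0)=-k/(\lambda\phi+k)$. The second hypothesis of (b) says precisely that $1+\kappa^2S(z_*)D>0$ for all $D\in\cD$. By Lemma~\ref{lem:Dyson}(c), a fixed neighborhood of $z_*$ stays outside both bulks for small $c$.

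From \eqref{eq:ODE}, we have $B=O(c)$, $Q,\Sigma=O(c^2)$, and
\[
m_T=-T\,\E[\xi g^{0\top}]+O(c^2)=\frac{cT}{k\sqrt\lambda}\big(I-\one\one^\top/k\big)+O(c^2).
\]
On either data set, the argument of $h$ thus has mean and second moment $O(c^2)$. By the inverse function argument of Lemma~\ref{lem:Dyson}(c), $S$ changes by $O(c^2)$ near $z_*$. At $z_*$, the gradient of $u\mapsto h(u)/(1+\kappa^2Sh(u))$ at $u=0$ is $\eta\bd$, where $\eta>0$ because $k\ge3$.

On test data, extend $\xi$ by the standard Gaussian coordinates that generate $\theta_T$. In the matrix $z-\E[\Delta\xi\xi^\top]$, their diagonal block is $-S^{-1}I+O(c)$, which is invertible, and the off-diagonal block is $O(c)$. Eliminating them leaves a symmetric $k\times k$ matrix $\mu(z)I-R(z)$, where $R$ is analytic and $O(c)$. Since $\E[(a^\top\xi)^2\,\bd^\top\xi]=\lambda^{3/2}k^{-1}a^\top\mathbf Ma$,
\[
a^\top R^{\rm test}(z_*)a=\eta\,\E[(a^\top\xi)^2\,\bd^\top m_T^\top\xi]+O(c^2)=\frac{\eta\lambda cT}{k^2}\,a^\top\mathbf Ma+O(c^2).
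\]

On training data, the coefficients of \eqref{eq:Ham} are $O(c)$. So the first two conditions in \eqref{eq:BC} determine $(\bar X,P_0)$ in terms of $a$. The third again takes the form $(\mu(z)I-R(z))a=0$, and this matrix is symmetric because it is a Schur complement of a symmetric form. At $z_*$ we find
\begin{align*}
P_s&=\eta\,\E[a^\top\xi]\,\bd^\top+O(c)=\frac{\eta\sqrt\lambda}k(a^\top\one)\,\bd^\top+O(c),\\
\bar X&=\kappa^2TS\Delta^0\,\E[(a^\top\xi)g^{0\top}]+O(c^2)=\frac{\kappa^2cT}{\lambda^{3/2}}\,a^\top\big(I-\one\one^\top/k\big)+O(c^2).
\end{align*}
Compared with test data, $a^\top R(z_*)a$ has two more terms of order $c$. The shift in \eqref{eq:Ds} contributes
\[
-\kappa^2T\eta\,\E[(a^\top\xi)^2\,\bd^\top g^0]=\frac{\kappa^2\eta cT}k\,a^\top\diag(\bd)\,a.
\]
The terms of $\nabla_a\cJ$ that contain $P$ and $\bar X$ contribute
\[
2P_T\bar X^\top=\frac{\kappa^2\eta cT}k\cdot\frac2\lambda(a^\top\one)(a^\top\bd)+O(c^2).
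\]
The sum of the two is $\kappa^2\eta cTk^{-1}a^\top\mathbf Ma+O(c^2)$. Hence
\[
R^{\rm train}(z_*)=\Big(1+\frac k{\lambda\phi}\Big)R^{\rm test}(z_*)+O(c^2).
\]
In both cases, each eigenvalue of $\mu(z)I-R(z)$ is strictly increasing near $z_*$ for small $c$, and vanishes exactly once. The zero is at $z_*$ plus the corresponding eigenvalue of $R(z_*)/\mu'(z_*)$, up to $O(c^2)$. \qed

\section{Other algorithms to which the theory applies}
\begin{proof}[Proof of Corollary~\ref{cor:other}]
(a) We use a Poisson time embedding, as in \cite{FW}. Add to each mark an independent rate-one Poisson process of time stamps, and take one step at each stamp. Given the data and the set of all stamps, the samples processed are i.i.d.\ from the empirical law. On the event $\|A\|\le K$ this law satisfies \eqref{eq:moments}, because $|Y_\ell|^2\le n\|A\|^2$. So the argument of Section~\ref{sec:reach} applies on any bounded time interval, with $\one_{\tau_\ell\in I_k}$ in \eqref{eq:block} replaced by the number $\mathsf n_{\ell k}$ of stamps of sample $\ell$ in $I_k$.

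To obtain bounded functions $\psi_k$, truncate $\mathsf n_{\ell k}$ at a level $R$. Each truncated step is $KR$-Lipschitz, and $g$ is bounded. So after $k$ steps the truncation changes the output by at most $(KR)^k\|(\mathsf n_{11}-R)_+\|_{L^2}+o(1)$. For a fixed mesh this tends to zero as $R\to\infty$.

(b) On the event $\|A\|\le K$, the vector field is $K$-Lipschitz and bounded at the origin. The Euler scheme is a finite-step method, and it approximates the flow uniformly in $d$, as in \cite{CCM}.

(c) On the same event, the objective is $\beta$-strongly convex with $K$-Lipschitz gradient, and its minimizer has norm at most $K$. Gradient descent with a small fixed step therefore converges to it geometrically, uniformly in $d$.

For the last statement, let $F_k$ be the span of the coordinates of the variables $\psi_j(\sA\sx^0,\dots,\sA\sx^j,\omega)$ with $j<k$. Note that $\Gamma^*$ maps $\sigma(\omega,\Gamma F_k)$-measurable variables into $F_k$, since they are orthogonal to $\Gamma F_k^\perp$. By induction on $k$, the second components of $\sx^0,\dots,\sx^k$ have their coordinates in $F_k$, and all elements of $F_k$ are $\sigma(\omega,\Gamma F_k)$-measurable. Then so is $\sA\sx^k$, and Theorem~\ref{thm:reduction} applies with $F=F_k$.
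\end{proof}

\end{document}
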